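# Global phase space analysis of power-law cosmological models in $f(R,G,T)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fate of every expanding flat FLRW solution of $f(R,G,T)=\alpha R^l+\beta G^m+\gamma T^n$ gravity with dust and radiation, for positive couplings, $l,m>1$ and $n>0$. Earlier results for this model concern the linear stability of critical points. We rewrite the Friedmann equation as a planar system that is regular at $R=0$ and $G=0$, and construct two Lyapunov functions for it. For $l\ge2$, every solution ends in a Big Rip. For $1<l<2$, every solution ends in a Big Rip, approaches an explicit power law, or belongs to a set of measure zero that tends to de Sitter space. The limiting equation of state is found in each case. When the Gauss–Bonnet term dominates at high curvature, every solution begins with $H\sim1/t$. Finally, we prove that the sequence radiation, matter, acceleration occurs for an open set of parameters with $l$ close to 1, and that a matter era of standard length is impossible for $l\ge1.3$.

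## 1. Introduction

Supernova observations show that the expansion of the Universe, after long periods of radiation and matter domination, is now accelerating [1]. The $\Lambda$CDM model describes this history well [2], but it does not explain the size of $\Lambda$. This has motivated actions built from the Ricci scalar $R$, the Gauss–Bonnet invariant $G$ and the trace $T$ of the energy-momentum tensor. Their cosmology is usually studied by locating critical points and linearizing about them.

In 2005, Carloni et al. described the phase space of $R^l$ gravity [3]. In 2007, Amendola et al. showed how strongly a matter era restricts such models [4]. In 2009, Goheer et al. stressed that acceleration can only begin by crossing $G=0$ [5]. In 2012, Ivanov and Toporensky found the de Sitter and phantom solutions of $R^l+\beta G^m$ gravity [6]. They noted that their method fails when different terms dominate at different times. Global analyses exist for vacuum $R+\alpha R^2$ gravity [7] and for $f(G)$ gravity [8], and further critical-point studies of $f(R,G)$ and $f(R,G,T)$ models are given in [9–11].

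In 2025, Meetei and Singh found eight critical points $\mathsf A,\dots,\mathsf H$ of the present model and studied their linear stability [12]. By freezing one variable at $l=2$, they obtained a history resembling $\Lambda$CDM. In 2026, Dong searched numerically for such a history in a tuned family with $m=l/2$ and found none, most radiation orbits being halted at $G=0$ [13].

Linear analysis does not tell us whether a given solution approaches any critical point. Moreover, the usual variables are singular at $R=0$ and $G=0$, and they omit the regime in which the Gauss–Bonnet term dominates. The power laws that appear below are largely known [3,6,12]. Our contribution is to prove that they and de Sitter space exhaust the possible futures, for arbitrary initial data, and to determine which one occurs. We borrow two general ideas: using the scale factor as time in fourth-order cosmology [14], and obtaining monotone functions from scaling symmetries [15].

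Section 2 gives the field equations and Section 3 constructs the dynamical system. Section 4 contains the global theorems. Section 5 lists the limiting cosmic parameters, Section 6 examines the cosmic history, and Section 7 summarizes the results.

## 2. $f(R,G,T)$ gravity and its cosmology

With $8\pi G_N=1$, the action is [16]
$$S=\frac12\int d^4x\sqrt{-g}\,f(R,G,T)+S_m+S_r. \tag{1}$$
Since $R$, $G$ and $T$ can be negative, their powers need a definition. We write $[s]^p=\operatorname{sgn}(s)|s|^p$ and take
$$f=\Phi(R,G)+\gamma[T]^n,\qquad \Phi=\alpha|R|^l+\beta|G|^m, \tag{2}$$
with $\alpha,\beta,\gamma,n>0$ and $l,m>1$. This is the literal power law for even $l,m$ and odd $n$. During accelerated expansion $R,G>0$, so $\Phi$ is then the literal power law for all exponents.

For the flat FLRW metric with $H=\dot a/a>0$,
$$R=6(\dot H+2H^2),\qquad G=24H^2(\dot H+H^2). \tag{3}$$
Dust and radiation obey $\rho_m\propto a^{-3}$ and $\rho_r\propto a^{-4}$, and $T=-\rho_m$. The Friedmann equation is
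$$3H^2\Phi_R-\tfrac12(R\Phi_R+G\Phi_G-\Phi)+3H\dot\Phi_R+12H^3\dot\Phi_G=\rho . \tag{4}$$
The acceleration equation follows from it by the Bianchi identity.

When the fluid action is varied off shell, a separable trace term only changes the equation of state [17], and
$$\rho=\rho_m+\rho_r+\tfrac{\gamma}{2}\rho_m^n. \tag{5}$$
The Friedmann equation of [12] has the extra source $f_T(\rho_m+\frac43\rho_r)$, where $f_T=n\gamma\rho_m^{n-1}$. To cover both versions, we put $N=\ln a$ and assume only that $\rho$ is a finite sum
$$\rho=\sum_i c_ie^{-k_iN},\qquad 0<k:=\min_i k_i\le3,\qquad \rho>0\ \text{ for } N\ge N_0, \tag{6}$$
with distinct $k_i$ and nonzero $c_i$. In both versions $k=3\min(1,n)$. For $n>1$, condition (6) holds at late times for either sign of $\gamma$.

Primes will denote derivatives with respect to $N$, or with respect to the argument. By (6), $\rho e^{kN}$ has a positive limit, and
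$$\rho'/\rho=-k+O(e^{-\delta N})\quad\text{for some }\delta>0. \tag{7}$$

## 3. Construction of the dynamical system

Define
$$h=\ln H,\quad \xi=h'=\dot H/H^2,\quad \lambda=2l-1,\quad \mu=4m-1,\quad A=6^l\alpha,\quad B=24^m\beta .$$
Then $R=6e^{2h}(\xi+2)$ and $G=24e^{4h}(\xi+1)$. We introduce
$$L(h,\xi)=\frac{\Phi}{H}=Ae^{\lambda h}|\xi+2|^l+Be^{\mu h}|\xi+1|^m, \tag{8}$$
$$P=L_\xi=lAe^{\lambda h}[\xi+2]^{l-1}+mBe^{\mu h}[\xi+1]^{m-1}. \tag{9}$$
Equivalently, $P=6H\Phi_R+24H^3\Phi_G$. Also $HL_h=2R\Phi_R+4G\Phi_G-\Phi$, so
$$\tfrac H2(P'+3P-L_h)=3H\dot\Phi_R+12H^3\dot\Phi_G+\big(3H^2(\xi+3)-R\big)\Phi_R+\big(36H^4(\xi+1)-2G\big)\Phi_G+\tfrac12\Phi .$$
The two brackets equal $3H^2-R/2$ and $-G/2$, so this is the left side of (4). The Friedmann equation is therefore the planar system
$$h'=\xi(h,P),\qquad P'=-3P+L_h+2\rho e^{-h}, \tag{10}$$
where $\xi(h,P)$ is obtained by inverting (9). By a *solution* we mean a solution of (10). This includes all classical solutions of (4), and it remains meaningful where $\Phi$ is not twice differentiable.

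**Lemma 1.** *The function $\xi(h,P)$ is $C^1$ on $\mathbb R^2$. Hence solutions continue uniquely through $R=0$ and $G=0$.*

*Proof.* For fixed $h$, (9) is an increasing bijection of $\mathbb R$. Wherever it is differentiable, $\partial_\xi P>0$, because $\xi+1$ and $\xi+2$ never vanish together. The implicit function theorem applies at these points.

There remain $\xi=-2$ with $l<2$, and $\xi=-1$ with $m<2$. In the first case put $\zeta=[\xi+2]^{l-1}$. Then $\xi$ is a $C^1$ function of $\zeta$, and $P$ is a $C^1$ function of $(h,\zeta)$ with $\partial_\zeta P>0$, so the theorem applies again. The second case is the same with $\zeta=[\xi+1]^{m-1}$. Finally, $L_h$ is $C^1$ because $l,m>1$. ∎

We shall use the functions
$$\phi(s)=\lambda|s+2|^l-l(3+\lambda s)[s+2]^{l-1}=-\lambda(l-1)[s+2]^{l-1}(s-\xi_F),$$
$$\psi(s)=\mu|s+1|^m-m(3+\mu s)[s+1]^{m-1}=-(m-1)[s+1]^{m-1}(\mu s-1),$$
where
$$\xi_F=\frac{l-2}{(l-1)(2l-1)},$$
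and their combination
$$\Gamma_s(h)=L_h(h,s)-sL_{h\xi}(h,s)-3L_\xi(h,s)=Ae^{\lambda h}\phi(s)+Be^{\mu h}\psi(s). \tag{11}$$
For a constant $s$, the quantity $Q_s=P-L_\xi(h,s)$ has the sign of $\xi-s$.

**Lemma 2.** *Along every solution,*
$$Q_s'+3Q_s\ \ge\ \Gamma_s(h)+2\rho e^{-h}, \tag{12}$$
*with equality when $\xi=s$. In particular, while the right side is positive (negative), $\xi$ can cross the value $s$ only upwards (downwards).*

*Proof.* By (10), the left side minus the right side equals $L_h(h,\xi)-L_h(h,s)-(\xi-s)L_{h\xi}(h,s)$. This vanishes at $\xi=s$, and it is nonnegative because $L_h$ is convex in $\xi$. ∎

Our first Lyapunov function is
$$\mathcal E=K+U(h)+2\rho e^{-h}, \tag{13}$$
where
$$K=\xi P-L(h,\xi)+L(h,0),\qquad U=\frac{2^{l-1}(2-l)}{\lambda}Ae^{\lambda h}-\frac{m-1}{\mu}Be^{\mu h}.$$
Note that $U'(h)=-\Gamma_0(h)=3L_\xi(h,0)-L_h(h,0)$. Convexity of $L$ in $\xi$ gives $0\le K\le\xi Q_0$.

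Below, $\langle\xi\rangle=1+|\xi|$, the letter $C$ denotes positive constants, and $\asymp$ means comparability up to positive constant factors.

**Lemma 3.** *Along every solution,*
$$\mathcal E'=-3\xi Q_0+2\rho'e^{-h}. \tag{14}$$
*Every solution extends over the whole interval of $N$ on which $\rho>0$.*

*Proof.* For any constant $s$, (10) gives
$$\big((\xi-s)P-L\big)'=(\xi-s)(2\rho e^{-h}-3P)-sL_h . \tag{15}$$
Take $s=0$ and add the derivatives of $L(h,0)$, $U$ and $2\rho e^{-h}$. This yields (14).

The coefficients of $Ae^{\lambda h}$ and $Be^{\mu h}$ in $K$ are nonnegative and grow like $(l-1)|\xi|^l$ and $(m-1)|\xi|^m$. Hence
$$\hat{\mathcal E}:=K+Ae^{\lambda h}+Be^{\mu h}+2\rho e^{-h}\asymp e^{\lambda h}\langle\xi\rangle^l+e^{\mu h}\langle\xi\rangle^m+\rho e^{-h}. \tag{16}$$
On a compact interval where $\rho>0$, (14) and (16) give $|\hat{\mathcal E}'|\le C\hat{\mathcal E}$. So $\hat{\mathcal E}$ is bounded there, and therefore so are $h$, $\xi$ and $P$. ∎

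The identity (14) holds for any smooth $\Phi(R,G)$, with $U'=-\Gamma_0$. It makes $\mathcal E$ nonincreasing whenever $\rho'\le0$ and $\Phi_{RR}+8H^2\Phi_{RG}+16H^4\Phi_{GG}\ge0$ everywhere, since this combination equals $L_{\xi\xi}/(36H^3)$.

To identify limits we normalize $P$. Put $Y=2\rho e^{-2lh}/A$, and suppose that $\xi$ is bounded. If $e^{(\mu-\lambda)h}\to0$, then $\Pi=Pe^{-\lambda h}/A$ satisfies
$$\Pi=l[\xi+2]^{l-1}+o(1),\qquad \Pi'=\phi(\xi)+Y+o(1). \tag{17}$$
If $e^{(\lambda-\mu)h}\to0$, then $\Pi=Pe^{-\mu h}/B$ satisfies
$$\Pi=m[\xi+1]^{m-1}+o(1),\qquad \Pi'=\psi(\xi)+2\rho e^{-4mh}/B+o(1). \tag{18}$$
If $\lambda=\mu$, then $\Pi=Pe^{-\lambda h}$ is a strictly increasing function of $\xi$ alone, and
$$\Pi'=A\phi(\xi)+B\psi(\xi)+AY. \tag{19}$$

**Lemma 4.** *Let $\xi$ take values in a compact interval $I$ for large $N$. Suppose that $\Pi=p(\xi)+o(1)$ and $\Pi'=g(\xi)+o(1)$, where $p,g$ are continuous and $p$ is strictly increasing. If $\xi_*\in I$ and $(s-\xi_*)g(s)<0$ for all other $s\in I$, then $\xi\to\xi_*$.*

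*Proof.* Fix $\epsilon>0$. At late times, $|\Pi-p(\xi_*)|\ge\epsilon$ keeps $\xi$ a definite distance from $\xi_*$, on the corresponding side. Then $|\Pi-p(\xi_*)|$ decreases at a rate bounded away from zero. So it eventually becomes and remains at most $\epsilon$. ∎

## 4. Critical points and their global stability

We use the variables $w=R/(6H^2)$ and $u=Gf_G/(6H^2f_R)$ of [12], and the total density parameter $\Omega=\rho/(3H^2f_R)$. For $w>0$,
$$w=\xi+2,\qquad u=\frac{mB}{lA}\,\frac{|\xi+1|^m}{w^{l-1}}\,e^{(\mu-\lambda)h},\qquad \Omega=\frac{Y}{lw^{l-1}} .$$
Put
$$\sigma=\frac{k}{2l},\qquad \Omega_{(j)}=\frac{2l(2-l)-j(l-1)(2l-1)}{2l^2}.$$
Then $\Omega_{(k)}=\lambda(l-1)(-\sigma-\xi_F)/l$, which is positive exactly when $\xi_F<-\sigma$.

For $l<2$ we have $\lambda<3<\mu$, and $\Gamma_0(h)$ has the sign of $h-h_D$, where
$$e^{(\mu-\lambda)h_D}=\frac{2^{l-1}(2-l)A}{(m-1)B}. \tag{20}$$
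Thus $U$ rises from $U(-\infty)=0$ to a maximum at $h_D$. For $l\ge2$, $\Gamma_0$ is positive everywhere and we set $h_D=-\infty$.

For $l=2m$, the function $A\phi+B\psi$ has a unique zero $\xi_J$ in $[0,\infty)$. Indeed, $0<\xi_F<1/\mu$, and the function is positive on $[0,\xi_F]$ and negative on $[1/\mu,\infty)$. In between, its quotient by $(s+1)^{m-1}$ is strictly decreasing, because $(s+2)^{2m-1}/(s+1)^{m-1}$ is increasing.

Table 1 lists the relevant points. The first five keep their names from [12]. The points $\mathsf I$ and $\mathsf J$ are the phantom solutions noted in [6], and they are absent from the list in [12].

**Table 1.** Critical points.

| Point | $\xi$ | $u$ | $\Omega$ |
|---|---|---|---|
| $\mathsf C$ | $-3n/(2l)$ | $0$ | $\Omega_{(3n)}$ |
| $\mathsf D$ | $0$ | $\frac{m(2-l)}{l(m-1)}$ | $0$ |
| $\mathsf E$ | $-2/l$ | $0$ | $\Omega_{(4)}$ |
| $\mathsf F$ | $\xi_F$ | $0$ | $0$ |
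| $\mathsf H$ | $-3/(2l)$ | $0$ | $\Omega_{(3)}$ |
| $\mathsf I$ | $1/(4m-1)$ | $\infty$ | $0$ |
| $\mathsf J$ (for $l=2m$) | $\xi_J$ | finite | $0$ |

**Theorem 1.** *Let $\alpha,\beta>0$ and $l,m>1$, and let $\rho$ satisfy (6). Every solution exists for all $N\ge N_0$ and has exactly one of the following futures.*

*(a) **Big Rip.** At a finite time $t_s$ we have $H\sim1/[\xi_+(t_s-t)]$ and $\xi\to\xi_+$, where*
$$\xi_+=\begin{cases}1/(4m-1),& l<2m\quad(\mathsf I),\\ \xi_J,& l=2m\quad(\mathsf J),\\ \xi_F,& l>2m\quad(\mathsf F).\end{cases}$$

*(b) **De Sitter.** We have $h\to h_D\in\mathbb R$ and $\xi\to0$ $(\mathsf D)$.*

*(c) **Eternal power law.** As $t\to\infty$ we have $H\sim1/(|\xi_-|t)$, $u\to0$ and*
$$\xi\to\xi_-=\max(\xi_F,-\sigma)<0,\qquad \Omega\to\max(\Omega_{(k)},0).$$
*The limit is $\mathsf F$ if $\xi_F\ge-\sigma$. Otherwise it is $\mathsf C$ for $k=3n<3$ and $\mathsf H$ for $k=3$.*

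*If $l\ge2$, only (a) occurs. If $l<2$, the data at $N_0$ leading to (a) and to (c) form nonempty open sets, and those leading to (b) form a nonempty set of measure zero. In that case:*

- *(a) occurs if and only if $h\ge h_D$ and $\xi\ge0$ hold together at some time;*
- *(c) occurs if and only if $h<h_D$ and $\mathcal E<U(h_D)$ hold at some time after which $\rho'\le0$.*

Existence is Lemma 3. We prove the rest point by point.

### Points $\mathsf I$, $\mathsf J$ and $\mathsf F$: the Big Rip

Suppose that $h\ge h_D$ and $\xi\ge0$ at some time. Since $\Gamma_0+2\rho e^{-h}>0$ for $h\ge h_D$, Lemma 2 gives $\xi>0$ at all later times.

If $h$ had a finite limit $h_\infty>h_D$, then (12) would give $\liminf Q_0\ge\Gamma_0(h_\infty)/3>0$. Then $\xi$ would stay above a positive constant, a contradiction. Hence $h\to\infty$, and both $Y$ and $\rho e^{-4mh}$ tend to zero.

Both $\phi(s)$ and $\psi(s)$ tend to $-\infty$ as $s\to\infty$. So, for all sufficiently large $s$, the right side of (12) is negative throughout this evolution. By Lemma 2, $\xi$ is bounded above.

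We now apply Lemma 4 on an interval $[0,C]$, using (18) if $l<2m$, (19) if $l=2m$, and (17) if $l>2m$. This gives $\xi\to\xi_+>0$. The remaining cosmic time $\int^\infty e^{-h}dN$ is finite, and $d(1/H)/dt=-\xi$ gives the stated form of $H$. Thus (a) holds.

Now consider a solution for which $h\ge h_D$ and $\xi\ge0$ never hold together. If $h\ge h_D$ for all $N\ge N_0$, then $\xi<0$ throughout, and (12) gives
$$(e^{3N}Q_0)'\ge2e^{-h(N_0)}e^{3N}\rho .$$
Since $k\le3$, the integral of the right side diverges. So $Q_0$ becomes positive, a contradiction.

For $l\ge2$ we have $h_D=-\infty$, so this proves the theorem. For $l<2$, such a solution reaches $h<h_D$. It stays there, because a first return to $h_D$ would have $\xi\ge0$.

### Point $\mathsf D$: the threshold

Let $l<2$ and $h<h_D$ at all late times. Then $\mathcal E>U>0$. By (7), (14) and $K\le\xi Q_0$, for large $N$,
$$\mathcal E'\le-\tfrac k2(\mathcal E-U).$$
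Hence $\mathcal E$ decreases to a limit $\mathcal E_\infty\ge0$, and $\int^\infty(\mathcal E-U)\,dN<\infty$.

The only possible limit point of $(h,P)$ in $\mathbb R^2$ is $\mathsf D$. To see this, let $(h,P)(N_j)$ converge, with $N_j\to\infty$. By continuous dependence, the shifted solutions converge on a short interval to a solution of (10) with $\rho=0$. Along this solution $\mathcal E$ is constant, so (14) forces $\xi\equiv0$. The equality case of (12) then gives $\Gamma_0(h)=0$, that is, $h=h_D$.

Suppose that $\mathcal E_\infty>0$. Choose $N_j\to\infty$ with $\mathcal E-U\to0$. Along this sequence $U(h)\to\mathcal E_\infty$, so $h$ is bounded, and $K\to0$, so $\xi\to0$. Thus $\mathsf D$ is a limit point. The whole solution converges to $\mathsf D$, since otherwise a small circle around $\mathsf D$ would contain a second limit point. This is case (b).

If instead $\mathcal E_\infty=0$, then $U(h)\to0$, so $h\to-\infty$. We show next that this gives case (c).

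### Points $\mathsf C$, $\mathsf H$ and $\mathsf F$: low curvature

*The Gauss–Bonnet term is negligible.* This requires an argument, because $\xi$ is not yet known to be bounded. Define
$$\varepsilon=\frac{e^{\mu h}\langle\xi\rangle^m}{e^{\lambda h}\langle\xi\rangle^l}.$$
Since $K\le\mathcal E$ is bounded and $h<h_D$, we have $e^{\lambda h}\langle\xi\rangle^l\le C$. If $m\le l$, then $\varepsilon\le e^{(\mu-\lambda)h}$. If $m>l$, then $\varepsilon\le Ce^{(\mu-\lambda m/l)h}$, and $\mu-\lambda m/l=2m-1+m/l>0$. In either case,
$$\varepsilon\le Ce^{\eta h}\to0\quad\text{for some }\eta>0. \tag{21}$$

*A second Lyapunov function.* Fix $s<0$ with $s>\xi_F$ and $s\ge-\sigma$. Since $\sigma\le3/(2l)$, we have $s>-2$ and $3+\lambda s>0$. Also $\phi(s)<0$. Put $P_s=lAe^{\lambda h}(s+2)^{l-1}$ and
$$Z=(\xi-s)P-L+\frac{3+\lambda s}{\lambda}P_s+2\rho e^{-h}.$$
Using (15) and $P_s'=\lambda\xi P_s$, we find the exact identity
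$$Z'-\lambda sZ=-(3+\lambda s)(\xi-s)(P-P_s)-s(\mu-\lambda)Be^{\mu h}|\xi+1|^m+2e^{-h}(\rho'-2ls\rho). \tag{22}$$

The terms containing $B$, both in $Z$ and on the right of (22), are $O(\varepsilon e^{\lambda h}\langle\xi\rangle^l)$. The rest of $Z$ equals
$$Ae^{\lambda h}\Big(\kappa(\xi)-\frac{\phi(s)}{\lambda}\Big)+2\rho e^{-h},\qquad \kappa(\xi)=(s+2)^l-|\xi+2|^l+l(\xi-s)[\xi+2]^{l-1}.$$
Here $\kappa\ge0$ by convexity, and $\kappa\sim(l-1)|\xi|^l$ for large $|\xi|$. So, at late times,
$$Z\asymp e^{\lambda h}\langle\xi\rangle^l+\rho e^{-h}. \tag{23}$$

Set $\tilde Z=e^{-\lambda sN}Z$, $y=h-sN$ and
$$\chi(\xi)=(\xi-s)\big([\xi+2]^{l-1}-(s+2)^{l-1}\big)\ge0 .$$
By (7), $\rho'-2ls\rho\le\rho'+k\rho\le Ce^{-\delta N}\rho$. Thus (22) and (23) give
$$\tilde Z'\le-(3+\lambda s)\,lA\,e^{\lambda y}\chi(\xi)+C(\varepsilon+e^{-\delta N})\tilde Z. \tag{24}$$
Since $\varepsilon\to0$, it follows that $\ln\tilde Z\le o(N)$, and then $h\le sN+o(N)$ by (23). Letting $s\downarrow\xi_-$ gives
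$$\limsup_{N\to\infty}h/N\le\xi_-<0. \tag{25}$$
By (21), $\varepsilon$ therefore decays exponentially.

*The case $\xi_F<-\sigma$.* Take $s=-\sigma$. The coefficient of $\tilde Z$ in (24) is integrable, so $\tilde Z$ is bounded. For this $s$, (23) reads $\tilde Z\asymp e^{\lambda y}\langle\xi\rangle^l+e^{-y}$. Hence $y$ and $\xi$ are bounded, and so are $Y=2\rho e^{kN}e^{-2ly}/A$ and $Y'$. Integrating (24) gives $\int^\infty\chi(\xi)\,dN<\infty$.

By (17), $\Pi'$ is bounded, so $\xi$ is uniformly continuous. Since $\chi$ vanishes only at $-\sigma$, we conclude that $\xi\to-\sigma$. Now $\Pi$ converges, $\Pi'-Y\to\phi(-\sigma)$, and $Y$ is Lipschitz. Averaging $\Pi'$ over intervals of fixed, arbitrarily small length gives $Y\to-\phi(-\sigma)$. This says that $\Omega\to\Omega_{(k)}$.

*The case $\xi_F\ge-\sigma$.* Here $\xi_F>-2$. We use Lemma 2 with $s=\xi_F$, for which $\Gamma_s=Be^{\mu h}\psi(\xi_F)$. If $\xi_F\ge-1$, this is nonnegative. If $\xi_F<-1$, then (25) and $4m>k$ give $e^{4mh}/\rho\to0$. In both cases, at late times,
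$$(e^{3N}Q_s)'\ge e^{3N}\rho e^{-h}.$$
The integral of the right side diverges, so $\xi>\xi_F\ge-\sigma$ at all late times. It follows from
$$(\ln Y)'=-2l(\xi+\sigma)+O(e^{-\delta N}) \tag{26}$$
that $Y$ has a finite limit $Y_\infty\ge0$.

For large $s$, the right side of (12) is at most $Ae^{\lambda h}(\phi(s)+Y)<0$, so $\xi$ is bounded above. On $[\xi_F,\infty)$ the function $\phi$ decreases strictly from $0$ to $-\infty$. By (17) and Lemma 4, $\xi$ tends to the root of $\phi=-Y_\infty$ in this interval. If $Y_\infty>0$, this root exceeds $-\sigma$, and (26) gives $Y\to0$, a contradiction. Hence $Y\to0$ and $\xi\to\xi_F$. This includes the nonhyperbolic case $\xi_F=-\sigma$.

In both cases $u\to0$ and $t\to\infty$, and $d(1/H)/dt\to|\xi_-|$. This proves (c).

### The basins of attraction

Let $l<2$. The criterion for (a) has been shown sufficient, and it is clearly necessary. The criterion for (c) is sufficient because the monotonicity of $\mathcal E$ keeps $h$ below $h_D$ and away from it. It is necessary because $\mathcal E\to0$ in case (c).

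Solutions of type (a) eventually satisfy the strict inequalities $h>h_D$ and $\xi>0$. So both basins are open. Both criteria can be met at a sufficiently large $N$, and Lemma 3 carries such data back to $N_0$. So both basins are nonempty.

Near $\mathsf D$ the system is smooth. Its linearization at $\rho=0$ is
$$L_{\xi\xi}(h_D,0)\,(\delta h''+3\delta h')+U''(h_D)\,\delta h=0.$$
Since $L_{\xi\xi}>0>U''(h_D)$, one eigenvalue is positive and one is negative. Adjoining the variables $e^{-k_iN}$ makes the system autonomous and adds the eigenvalues $-k_i$.

The local stable manifold thus has codimension one. It is transverse to the unstable direction, which lies in the $(h,P)$ plane, so it meets that plane in an arc at each large $N$. Carry the arcs at large integer $N$ back to $N_0$ by the $C^1$ flow. This exhibits the data of type (b) as a nonempty countable union of $C^1$ arcs, which has measure zero. Theorem 1 is proved. ∎

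In particular, $\mathsf D$ is never an attractor in our parameter range. The example $l=3$, $m=2$ used for $\mathsf D$ in [12] has $u<0$, which requires $\alpha\beta<0$.

For $l\ge2$ we also have $\Gamma_{-1}>0$, so an accelerating solution never leaves the region $R,G>0$. For such data the Big Rip does not depend on how powers of negative $R$ and $G$ are defined.

### The initial singularity

**Theorem 2.** *Under the assumptions of Theorem 1, suppose also that $l<2m$, that all $c_i>0$, and that $4\le\max_ik_i<4m$. For (5), the last condition is $3n<4m$. Then every solution exists for all $N\in\mathbb R$, and $\xi\to-1$ as $N\to-\infty$. It begins at a finite time, which we take to be $t=0$, and $H\sim1/t$ there.*

*Proof.* Existence is Lemma 3. Fix $s\in(-1,0)$. Since $\psi(s)>0$ and $\mu>\lambda$, the function $e^h\Gamma_s(h)$ is bounded below on $\mathbb R$. As $\rho\to\infty$ in the past, (12) gives
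$$(e^{3N}Q_s)'\ge e^{3N}\rho e^{-h}>0\quad\text{for all } N\text{ below some }N_s .$$
Suppose that $\xi\ge s$ on this whole half-line. Then $h\le sN+C$, so the right side is at least a positive multiple of $e^{-(1+s)N}$. Its integral diverges at $-\infty$, which makes $Q_s$ negative, a contradiction. So $Q_s<0$ at some time below $N_s$, and by monotonicity at all earlier times.

Hence $\limsup_{N\to-\infty}\xi\le-1$ and $h\ge(1-o(1))|N|$. Consequently $e^{(\lambda-\mu)h}\to0$ and $\rho e^{-4mh}\to0$.

The function $\phi$ is bounded above, and $\psi(s)\le\psi(-2)<0$ for $s\le-2$. So there is an $N_1$ such that the right side of (12) is negative for all $s\le-2$ and $N\le N_1$. Choose $s<\min(-2,\xi(N_1))$. Lemma 2 gives $\xi>s$ for $N\le N_1$.

Now apply Lemma 4 to (18) in reversed time, with $g=-\psi$ on $[s,-\frac12]$. This gives $\xi\to-1$. The integral $\int_{-\infty}e^{-h}dN$ converges, and $d(1/H)/dt\to1$. ∎

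In this range, neither of the radiation points $\mathsf A$ (where $\xi=-2$) and $\mathsf E$ (for $l\neq2$) is the origin of any solution.

## 5. Cosmic parameters

**Deceleration parameter and equation of state.** These are $q=-1-\xi$ and $\omega_{\rm eff}=-1-2\xi/3$. Table 2 gives their final values, by Theorem 1.

**Table 2.** All final states of the model, with $\sigma=3\min(1,n)/(2l)$.

| Parameters | Initial data | Point | $q$ | $\omega_{\rm eff}$ |
|---|---|---|---|---|
| $l>2m$ | all | $\mathsf F$ | $-1-\xi_F$ | $-1-\frac23\xi_F$ |
| $l=2m$ | all | $\mathsf J$ | $-1-\xi_J$ | $-1-\frac23\xi_J$ |
| $2\le l<2m$ | all | $\mathsf I$ | $-\frac{4m}{4m-1}$ | $-1-\frac{2}{3(4m-1)}$ |
| $l<2$ | open set | $\mathsf I$ | $-\frac{4m}{4m-1}$ | $-1-\frac{2}{3(4m-1)}$ |
| $l<2$ | measure zero | $\mathsf D$ | $-1$ | $-1$ |
| $l<2$, $\xi_F\ge-\sigma$ | open set | $\mathsf F$ | $-1-\xi_F$ | $-1-\frac23\xi_F$ |
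| $l<2$, $\xi_F<-\sigma$, $n<1$ | open set | $\mathsf C$ | $\frac{3n}{2l}-1$ | $\frac nl-1$ |
| $l<2$, $\xi_F<-\sigma$, $n\ge1$ | open set | $\mathsf H$ | $\frac{3}{2l}-1$ | $\frac1l-1$ |

The inequality $\xi_F>-1$ is equivalent to $2l^2-2l-1>0$. Hence a set of solutions of positive measure expands for infinite time with a negative limit of $q$ if and only if
$$l<2\quad\text{and}\quad\Big(l>\tfrac{1+\sqrt3}{2}\ \text{ or }\ n<\tfrac{2l}{3}\Big). \tag{27}$$

**Statefinder parameters.** At a critical point $q$ is constant, so the statefinder pair is $\{q(1+2q),\,-2\xi/3\}$. Among the final states, only $\mathsf D$ has the $\Lambda$CDM value $\{1,0\}$.

## 6. Validity of the model as a cosmic history

Write $\Omega_m=\rho_m/(3H^2f_R)$ and $\Omega_r=\rho_r/(3H^2f_R)$. Call an interval a *matter era* if $\frac14\le q\le\frac34$ and $\frac12\le\Omega_m\le2$ on it. In $\Lambda$CDM with the parameters of [2], this lasts from $z\approx3400$ to $z\approx1.2$, which is more than 7 e-folds. The next bound is a quantitative form of the obstruction known for $R^l$ gravity [4].

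**Proposition.** *A matter era of length $\Delta N$ satisfies*
$$\big(\tfrac52l-3\big)\Delta N\le\ln4+(l-1)\ln3 .$$
*In particular, $\Delta N<1.25$ for $l=2$, and $\Delta N\ge7$ requires $l<1.3$.*

*Proof.* We have $\Omega_mw^{l-1}\propto e^{-3N}H^{-2l}$. Its logarithmic derivative is $2l(1+q)-3\ge\frac52l-3$. During the era, $\Omega_m$ changes by at most a factor 4, and $w=1-q$ by at most a factor 3. ∎

For $l$ near 1, the full sequence does occur.

**Theorem 3.** *Let $\alpha>0$, $m>1$, $1<l<(4+\sqrt6)/5$ and $0<n<2l/3$. Given $\epsilon>0$ and $\Delta N>0$, there is a nonempty open set of positive $\beta,\gamma$ and of initial data for which the solution does the following, in order.*

1. *It keeps $(\xi,\Omega_r)$ within $\epsilon$ of the value $(-2/l,\Omega_{(4)})$ at $\mathsf E$ for $\Delta N$ e-folds.*
2. *It keeps $(\xi,\Omega_m)$ within $\epsilon$ of the value $(-3/(2l),\Omega_{(3)})$ at $\mathsf H$ for $\Delta N$ e-folds.*
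3. *It converges to the accelerating point $\mathsf C$.*

*Proof.* The condition on $l$ gives $5l^2-8l+2<0$, that is, $\xi_F<-2/l$. For $\beta=\gamma=\rho_m=0$ there is therefore an exact solution with $\xi=-2/l$ and $Y=-\phi(-2/l)>0$. Along it $R$ and $G$ are nonzero.

Keep its data at $N=0$ and switch on small positive $\beta$ and $\rho_m$. Property 1 persists by continuous dependence. By (20), both $h_D$ and $U(h_D)$ tend to infinity as $\beta\to0$, so the criterion for (c) holds at $N=0$. Theorem 1 with $k=3$ shows that the solution converges to $\mathsf H$. This gives property 2 on a later interval.

Properties 1 and 2 and the criterion for (c) are strict inequalities on a bounded interval of $N$. They survive a small positive $\gamma$, and small changes of $\beta$ and the data. Now $k=3n$ and $\xi_F<-\sigma$, so Theorem 1 gives convergence to $\mathsf C$, where $q=3n/(2l)-1<0$. ∎

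For $1<l\le1.15$, the point $\mathsf H$ has $\frac14<q<\frac12$ and $\frac12<\Omega_m<1$. So, for small $\epsilon$, the second stage is a matter era.

Consider then the requirement that a set of solutions of positive measure has a matter era of 7 e-folds and expands forever with a negative limit of $q$. By the Proposition and (27), this needs $l<1.3$ and $n<2l/3$. By Theorem 3, it is met for suitable couplings whenever $l\le1.15$ and $n<2l/3$.

Finally, no transition to acceleration is lost by excluding $0<m<1$. Suppose that such a solution approached $\xi=-1$ at finite $N$ with $h$ bounded. Then $L_h$ would be bounded, so (10) would keep $P$ bounded. But (9) gives $|P|\to\infty$. Thus $G=0$ is a true barrier for $m<1$, in the spirit of [5,13]. For $m>1$ it is only a singularity of the usual variables, by Lemma 1.

## 7. Results and discussion

For the model (2), with positive couplings, $l,m>1$ and $n>0$, we have replaced the local analysis of [12] by a classification of the future of every expanding solution.

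- For $l\ge2$, all solutions end in a Big Rip. At $l=2$, the value used in [12] for comparison with $\Lambda$CDM, a matter era lasts less than 1.25 e-folds and $\omega_{\rm eff}\to-1-2/[3(4m-1)]$.
- For $1<l<2$, there are exactly two open basins. One leads to a Big Rip and the other to one of $\mathsf C$, $\mathsf H$, $\mathsf F$. Their complement is the stable set of the saddle $\mathsf D$, which has measure zero.
- For the source (5) with $l<2m$ and $3n<4m$, all solutions begin with $H\sim1/t$.
- The sequence radiation, matter, acceleration occurs for an open set of parameters with $l$ near 1. Its final acceleration is driven by the trace term, with $\omega_{\rm eff}\to n/l-1$.

The classification does not cover $l\le1$, curvature couplings of opposite sign, or a total density that becomes negative at late times. It concerns the homogeneous background only. We have made no fit to data, and the ghost problems known in $f(R,G)$ gravity [18] must be examined separately for the solutions of Theorem 3.

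## References

[1] A. G. Riess et al., Astron. J. **116**, 1009 (1998); S. Perlmutter et al., Astrophys. J. **517**, 565 (1999).

[2] N. Aghanim et al. (Planck Collaboration), Astron. Astrophys. **641**, A6 (2020).

[3] S. Carloni, P. K. S. Dunsby, S. Capozziello, A. Troisi, Class. Quantum Grav. **22**, 4839 (2005).

[4] L. Amendola, R. Gannouji, D. Polarski, S. Tsujikawa, Phys. Rev. D **75**, 083504 (2007).

[5] N. Goheer, R. Goswami, P. K. S. Dunsby, K. Ananda, arXiv:0904.2559.

[6] M. M. Ivanov, A. V. Toporensky, Grav. Cosmol. **18**, 43 (2012), arXiv:1106.5179.

[7] A. Alho, S. Carloni, C. Uggla, JCAP **08**, 064 (2016).

[8] G. Papagiannopoulos, O. Luongo, G. Leon, A. Paliathanasis, arXiv:2503.01620.

[9] S. Santos da Costa et al., Class. Quantum Grav. **35**, 075013 (2018).

[10] A. Singh, arXiv:2405.07546.

[11] R. Mandal, H. Chaudhary, T. Harko, U. Debnath, G. Mustafa, arXiv:2506.07623.

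[12] E. C. Meetei, S. S. Singh, arXiv:2505.22690.

[13] H. Dong, arXiv:2611.38963.

[14] T. V. Ruzmaikina, A. A. Ruzmaikin, Sov. Phys. JETP **30**, 372 (1970); V. Ts. Gurovich, A. A. Starobinsky, Sov. Phys. JETP **50**, 844 (1979).

[15] J. M. Heinzle, C. Uggla, Class. Quantum Grav. **27**, 015009 (2010).

[16] U. Debnath, Int. J. Mod. Phys. A **35**, 2050203 (2020).

[17] S. B. Fisher, E. D. Carlson, arXiv:1908.05306; C. G. Böhmer, E. Al-Nasrallah, arXiv:2509.24843.

[18] A. De Felice, T. Tanaka, Prog. Theor. Phys. **124**, 503 (2010).
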